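# Short proofs for certified computation from unreliable datasets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Gouleakis, Tzamos and Zampetakis (COLT 2018) says that a $w$-Lipschitz function of an unreliable dataset can be certified by verifying few records. Their proof sets up a linear program, exhibits a solution, rounds it, and amplifies the success probability. We give a direct proof of a few lines that needs no linear program, rounding theorem or amplification. It improves the constant from $4/3$ to $1$, which is optimal. We also give a short proof of their reduction from weak correction to certification, with a stronger bound.

## 1. Setting and results

### The model

We use the model of [GTZ]. A dataset consists of known values $x_i$ indexed by a set of records $N=\{1,\dots,n\}$. An unknown set $T\subseteq N$ of records is *valid*, and the records in $S=N\setminus T$ are *invalid*. A *verification* reveals whether one chosen record is valid.

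Let $f$ be a nonnegative function of datasets, and write $f(A)$ for its value on $(x_i)_{i\in A}$. Fix $\varepsilon,\delta\in(0,1)$. A number $y$ is *accurate* if

$$(1-\varepsilon)f(T)\le y\le \frac{f(T)}{1-\varepsilon}.$$

A *certification scheme with error $\delta$* is a randomized procedure that, for every $T$ for which $f(N)$ is inaccurate, finds an invalid record with probability at least $1-\delta$.

Given weights $w_i\ge 0$, write $w(A)=\sum_{i\in A}w_i$. The function $f$ is *$w$-Lipschitz* if

$$|f(N)-f(N\setminus A)|\le w(A)\qquad\text{for all }A\subseteq N.$$

Throughout, put

$$F=f(N),\qquad W=w(N),\qquad B=\frac{W}{\varepsilon F}\ln\frac1\delta .$$

We assume $F>0$, as is needed for the bound of [GTZ] to be defined.

### Previous results

**The main theorem** [GTZ, Theorem 2]. *Every nonnegative $w$-Lipschitz function has a certification scheme with error $\delta$ that uses at most $\frac{4W}{3\varepsilon F}\log\frac1\delta$ verifications.*

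Their scheme verifies records independently, and the bound is on the expected number of verifications. Their proof (Section 4 and Appendix D) has four steps:

1. Write a linear program with one constraint for each set of records whose removal changes $f$ too much.
2. Show that any solution $(p_i)$ gives a scheme with error $1/3$, by verifying record $i$ with probability $\min\{2p_i,1\}$.
3. Check that $p_i=2w_i/(3\varepsilon F)$ satisfies these constraints.
4. Amplify to reduce the error from $1/3$ to $\delta$.

**Weak correction** [GTZ, Theorem 3]. *Given a certification scheme with error $1/3$ that uses $q$ verifications, one can output an accurate value with probability at least $1-\delta$ using $O((k+1)\,q\log\frac1\delta)$ verifications, where $k$ is the number of invalid records found.*

For increasing $f$, they prove this by a short random-walk argument that gives the better bound $O(q(k+\log\frac1\delta))$. For general $f$ (Appendix B), the walk only produces $K$ candidate datasets. These go through up to $\log\log K$ elimination rounds with tests of varying confidence, followed by a selection step, repetition, and a median.

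I know of no other proofs of these two theorems. Later work on verification queries, such as [BY], concerns a different model.

### What is new

- **Theorem 1** proves the main theorem directly, with expected cost at most $B$. This is below the bound of [GTZ] whether their logarithm is natural or binary.
- **Propositions 2 and 3** give a worst-case bound on the cost and show that the constant $1$ is optimal.
- **Theorem 4** proves the weak correction theorem with one loop and one application of Markov's inequality. It gives $O(q(k+\log\frac1\delta))$ verifications for every $f$, monotone or not.

No result of [GTZ] is used. The whole proof of the main theorem is in Section 2.

## 2. The main theorem

**Theorem 1.** *Let $f$ be nonnegative and $w$-Lipschitz. Verify each record $i$ independently with probability*

$$1-\delta^{\,w_i/(\varepsilon F)}.$$

*This is a certification scheme with error $\delta$, and it makes at most $B$ verifications in expectation.*

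**Proof.** Since $1-\delta^t\le t\ln(1/\delta)$, the probabilities sum to at most $B$.

If $w(S)\le\varepsilon F$, the Lipschitz condition gives

$$(1-\varepsilon)F\le f(T)\le(1+\varepsilon)F\le \frac{F}{1-\varepsilon},\tag{1}$$

so $F$ is accurate. Otherwise, the probability that no invalid record is verified is

$$\prod_{i\in S}\delta^{\,w_i/(\varepsilon F)}=\delta^{\,w(S)/(\varepsilon F)}<\delta. \qquad\blacksquare$$

**Comparison and credit.** The fact that a harmful set of invalid records must be heavy is also what drives step 3 in [GTZ]. The simplification lies in the choice of probabilities. They are automatically in $[0,1]$, and the chance of missing a set is exactly exponential in its weight. So there is nothing to truncate, no product to estimate, and no constant-error scheme to amplify. Probabilities of the form $1-e^{-\lambda w_i}$ are a standard device: they describe which of a family of exponential clocks have rung by time $\lambda$. See [BNS] for exponential clocks in randomized rounding.

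## 3. Worst-case cost and optimality

The cost can also be bounded on every run. For this we sample in proportion to weight, as [GTZ, Lemma 1] does for the sum function.

**Proposition 2.** *Under the hypotheses of Theorem 1, there is a certification scheme with error $\delta$ that never makes more than $\lceil B\rceil$ verifications. If $\delta\le 1/e$, there is one that never makes more than $4B/3$.*

**Proof.** By (1), we need only detect sets $S$ with $w(S)>\varepsilon F$. If $W\le\varepsilon F$, there are none, and we verify nothing.

Otherwise, put $L=\ln(1/\delta)$, so that $\varepsilon F/W=L/B<1$. Verify $m$ independent samples from the distribution $(w_i/W)$. They all miss such an $S$ with probability at most

$$(1-L/B)^m\le e^{-mL/B}.$$

This is at most $\delta$ when $m\ge B$, which proves the first claim.

For the second claim, $B>L\ge1$. Take $m=\lfloor 4B/3\rfloor$, so that $m\ge1$ and $B<3(m+1)/4$. If $m\ge3$, then $m>B$ and we are done. If $m=1$ or $m=2$, then $(1-1/B)^m$ is less than $1/3$ or $25/81$, respectively, and hence less than $1/e$. Bernoulli's inequality now gives

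$$(1-L/B)^m\le(1-1/B)^{mL}\le e^{-L}=\delta.\qquad\blacksquare$$

A worst-case bound needs either rounding or a restriction on $\delta$. For $\delta$ near $1$ we have $4B/3<1$, which would forbid all verification.

The next proposition shows that $B$ in Theorem 1 cannot be replaced by $\gamma B$ for any absolute constant $\gamma<1$.

**Proposition 3.** *Fix $\varepsilon$ and $\delta$. Let $f(A)=|A|$ and $w_i=1$, so that $B=\varepsilon^{-1}\ln(1/\delta)$. For each $n$, take any certification scheme with error $\delta$, possibly adaptive, and let $V_n$ be its expected cost when all records are valid. Then*

$$\liminf_{n\to\infty}V_n\ \ge\ \frac{\ln(1/\delta)}{-\ln(1-\varepsilon)}\ \ge\ (1-\varepsilon)B.$$

**Proof.** Let $Q$ be the set of records the scheme verifies when every answer is "valid". It depends only on the scheme's random choices, and $\mathbb E|Q|\le V_n$. For any $S$, the scheme finds no invalid record exactly when $Q\cap S=\emptyset$.

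Fix $p\in(\varepsilon,1)$, and put each record in $S$ independently with probability $p$. The value $F=n$ is inaccurate whenever $|S|>\varepsilon n$. Jensen's inequality and the law of large numbers give

$$(1-p)^{V_n}\le\mathbb E\,(1-p)^{|Q|}=\Pr[Q\cap S=\emptyset]\le\delta+\Pr[\,|S|\le\varepsilon n\,]=\delta+o(1).$$

Take logarithms, let $n\to\infty$, and then let $p\downarrow\varepsilon$. This proves the first inequality. The second follows from $-\ln(1-\varepsilon)\le\varepsilon/(1-\varepsilon)$. $\blacksquare$

## 4. Weak correction

A correction scheme must output an accurate value even when it finds invalid records. In the weak correction model of [GTZ], it has *complexity* $v$ if it makes at most $(k+1)v$ verifications when it finds $k$ invalid records.

As in [GTZ], we are given a certification scheme with error $1/3$ that can be run on any subdataset, using at most $q$ verifications per call. We stop a call as soon as it finds an invalid record. Thus a call on a set $A$ with $T\subseteq A\subseteq N$ either returns one invalid record of $A$ or *accepts*. If $f(A)$ is inaccurate, it accepts with probability at most $1/3$.

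**Algorithm.** Let $c=\lceil\log_2(1/\delta)\rceil$. Start with $A=N$, $k=0$ and an empty list. Repeat the following until the list has $2(k+c)-1$ entries:

- Run the certification scheme on $A$ with fresh randomness.
- If it accepts, append $f(A)$ to the list.
- Otherwise, delete the returned record from $A$ and increase $k$ by one.

Output the median of the list.

**Theorem 4.** *For every nonnegative $f$, the output is accurate with probability at least $1-\delta$. The algorithm makes at most $(3k+2c-1)q$ verifications, where $k$ is the number of invalid records found. In particular, its weak correction complexity is at most $(2c+1)q$.*

**Proof.** *Cost.* Let $\ell$ be the length of the list. The quantity $\ell-2k$ starts at $0$ and increases only in steps of one, and we stop when it reaches $2c-1$. So the number of calls made always satisfies $\ell+k\le 3k+2c-1$. Since $k\le n$, the algorithm stops after a bounded number of calls. The last claim follows from $3k+2c-1\le(k+1)(2c+1)$.

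*Correctness.* Only invalid records are deleted, so $T\subseteq A$ throughout. Let $b$ be the number of inaccurate entries in the list, and put

$$M=2^{\,b-k}.$$

Initially $M=1$. Condition on the history before a call. If $f(A)$ is accurate, the call cannot increase $M$. If $f(A)$ is inaccurate, the call doubles $M$ with some probability $p\le1/3$ and halves it otherwise, and $2p+(1-p)/2\le1$. Hence no call increases the expectation of $M$. As the number of calls is bounded, $\mathbb E M\le1$ at termination.

The accurate numbers form an interval. So if the median of the $2(k+c)-1$ entries is inaccurate, then so are all entries on one side of it. In that case $b\ge k+c$, that is, $M\ge2^c$. By Markov's inequality, this has probability at most $2^{-c}\le\delta$. $\blacksquare$

If $q$ bounds only the expected cost of each call, the expected total cost is at most $q\,\mathbb E[3k+2c-1]$, because the decision to make a call depends only on earlier calls.

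**Comparison and credit.** Stopping when acceptances sufficiently outnumber rejections is the idea of [GTZ]. Random walks were used earlier to avoid logarithmic amplification losses in [FRPU]. The potential $M$ is de Moivre's gambler's-ruin potential, and amplification by medians is standard [JVV]. The new step is to record a value at every acceptance and to require two acceptances per deletion. Most recorded values are then already accurate with probability at least $1-\delta$, so the search for a good candidate in [GTZ, Appendix B] is unnecessary.

## References

- **[BNS]** N. Buchbinder, J. Naor and R. Schwartz. Simplex partitioning via exponential clocks and the multiway cut problem. *STOC*, 2013.
- **[BY]** H. Black and C. Ye. Distribution testing in the presence of arbitrarily dominant noise with verification queries. arXiv:2509.17269, 2025.
- **[FRPU]** U. Feige, P. Raghavan, D. Peleg and E. Upfal. Computing with noisy information. *SIAM Journal on Computing* 23(5):1001–1018, 1994.
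- **[GTZ]** T. Gouleakis, C. Tzamos and M. Zampetakis. Certified computation from unreliable datasets. *COLT*, PMLR 75:3271–3294, 2018. Numbering follows arXiv:1709.03926.
- **[JVV]** M. Jerrum, L. Valiant and V. Vazirani. Random generation of combinatorial structures from a uniform distribution. *Theoretical Computer Science* 43:169–188, 1986.
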